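# A short proof of the existence theorem for homotopy comoment maps on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A volume-preserving action of a compact Lie group on $S^n$ has a homotopy comoment map if and only if $n$ is even or the action is not transitive. The published proof, due to Miti and Ryvkin, uses the classification of transitive actions on spheres and the cohomology rings of the groups that occur. We give a short proof from Stokes' theorem and the Künneth formula. In an independent section we give a short proof, in all degrees, of the embedding and gauge theorems of Miti's thesis.

## 1. Results and previous work

Let a Lie group $G$ act on a manifold $M$, preserving a closed $n$-form $\omega$. Put
$$v_\xi(x)=\tfrac{d}{dt}\big|_{t=0}\exp(-t\xi)x,\qquad \varsigma(k)=-(-1)^{k(k+1)/2},$$
so that $\varsigma(k-1)=(-1)^k\varsigma(k)$. For $p=\xi_1\wedge\dots\wedge\xi_k\in\Lambda^k\mathfrak g$, write
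$$\iota(v_p)=\iota_{v_{\xi_k}}\cdots\iota_{v_{\xi_1}},\qquad
\partial p=\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\xi_1\wedge\cdots\widehat{\xi_i}\cdots\widehat{\xi_j}\cdots\wedge\xi_k .$$
A *homotopy comoment map* [CFRZ], or *comoment*, is a family of linear maps $f_k:\Lambda^k\mathfrak g\to\Omega^{n-1-k}(M)$, with $f_0=f_n=0$, such that
$$f_{k-1}(\partial p)+df_k(p)+\varsigma(k)\,\iota(v_p)\omega=0\qquad(1\le k\le n).\tag{1}$$

The following is the first main result of Miti's thesis [M, Ch. 3] and the Main Theorem of Miti–Ryvkin [MR].

**Theorem A.** *Let a compact Lie group $G$ act smoothly on $S^n$, preserving a volume form $\omega$. The action has a comoment if and only if $n$ is even or the action is not transitive.*

It is stated there for effective actions and the standard volume form. We need neither assumption, and $G$ may be disconnected.

**The known proof.** The only proof of Theorem A that I know in the literature is that of [MR, M]. It first reduces the problem to a cohomology class on $G$, building on [CFRZ, FLZ, RW]. For transitive actions it then uses:

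- the Montgomery–Samelson–Borel classification of compact groups transitive on spheres;
- inclusions among the groups on that list;
- the cohomology rings of $SU(m)$, $Sp(m)$, $SO(m)$ and $Spin(m)$;
- the Leray–Hirsch theorem.

**What is new.** Section 2 proves Theorem A from definition (1), with none of these four inputs. The even case is one explicit homotopy. The odd case is one application of Stokes' theorem, followed by multiplication in the stabiliser.

The ingredients are classical. The homotopy is the one from the hairy ball theorem. The multiplication argument is a special case of Hopf's observation that a nonzero primitive class of even degree cannot be nilpotent [H]. The topological facts needed could also be extracted from Samelson's structure theory for groups transitive on spheres [S, Satz IV], but we prove them directly.

The thesis also embeds the $L_\infty$-algebra of observables into that of a higher Courant algebroid, compatibly with gauge transformations [M, Ch. 4]. Section 3 states this result as Theorem B, reviews its history, and gives a short proof. The hydrodynamical chapter of [M] is not treated here.

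## 2. Proof of Theorem A

For $n=1$, equation (1) says that $v=0$. For a compact group acting on a circle, this is equivalent to non-transitivity. So let $n\ge2$.

Fix $x_0\in S^n$, and let $\varphi:G\to S^n$, $\varphi(g)=gx_0$, be the orbit map. All cohomology is de Rham cohomology. We begin by reproving the known reduction.

**Lemma.** *A comoment exists if and only if $\varphi^*\omega$ is exact.*

*Proof.* Let $a,\mathrm{pr}:G\times S^n\to S^n$ be the action and the projection. Call a form on $G\times S^n$ *invariant* if it is invariant under left translations of the first factor. The invariant forms constitute the complex $\Lambda\mathfrak g^*\otimes\Omega(S^n)$. Thus an invariant form $F$ is a family of maps
$$F_k(p)=F(\xi_1,\dots,\xi_k,\,\cdot\,)\big|_{\{e\}\times S^n},$$
and its differential is given by
$$(dF)_k(p)=F_{k-1}(\partial p)+(-1)^k\,dF_k(p).$$

The form $a^*\omega$ is invariant. Since $da_{(e,x)}(\xi,u)=u-v_\xi(x)$, its components are $(-1)^k\iota(v_p)\omega$. Under the substitution $F_k=-\varsigma(k)f_k$, a comoment is therefore the same thing as an invariant $(n-1)$-form $F$ with
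$$dF=a^*\omega-\mathrm{pr}^*\omega,\qquad F_0=0.$$

Any primitive $F$ of $a^*\omega-\mathrm{pr}^*\omega$ can be brought to this form. First average it over $G$ to make it invariant. Then $F_0$ is closed, because $a=\mathrm{pr}$ on $\{e\}\times S^n$, so we may subtract $\mathrm{pr}^*F_0$. Hence a comoment exists if and only if $a^*\omega-\mathrm{pr}^*\omega$ is exact.

By the Künneth formula, a class in $H^n(G\times S^n)$ vanishes if and only if it vanishes on $G\times\{x_0\}$ and on every $\{g\}\times S^n$. The restrictions of our form to these submanifolds are $\varphi^*\omega$ and $g^*\omega-\omega=0$. ∎

It remains to decide when $\varphi^*\omega$ is exact.

**Case 1: the action is not transitive.** Then $\varphi$ misses a point $y$. The form $\omega$ is exact on $S^n\setminus\{y\}\cong\mathbb R^n$, so $\varphi^*\omega$ is exact.

**Case 2: $n$ is even.** Choose $0\ne z\in T_{x_0}S^n$. Then $w(g)=g_*z/|g_*z|$ is a unit vector in $\mathbb R^{n+1}$ orthogonal to $\varphi(g)$. So
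$$(g,t)\longmapsto \cos t\;\varphi(g)+\sin t\;w(g),\qquad 0\le t\le\pi,$$
is a homotopy in $S^n$ from $\varphi$ to $-\varphi$. The antipodal map of an even sphere has degree $-1$. Therefore $\varphi^*[\omega]=-\varphi^*[\omega]$, and $\varphi^*\omega$ is exact.

**Case 3: $n$ is odd and the action is transitive.** Suppose, for a contradiction, that $\varphi^*\omega=d\beta$. Let $K$ be the stabiliser of $x_0$, so that $\varphi$ is a principal $K$-bundle. Since $\varphi$ is constant on $K$, the form $\beta|_K$ is closed. Let $u\in H^{n-1}(K)$ be its class.

Let $q:\mathbb R^n\to S^n$ be the exponential map of the round metric at $-x_0$. Let $D$ be the closed ball of radius $\pi$, and let $\Sigma=\partial D$. Then $q$ sends $\Sigma$ to $x_0$, and it sends the interior of $D$ diffeomorphically onto $S^n\setminus\{x_0\}$.

As $\mathbb R^n$ is contractible, $q=\varphi\circ s$ for some smooth map $s:\mathbb R^n\to G$. The restriction $\chi=s|_\Sigma$ takes values in $K$. After multiplying $s$ on the right by an element of $K$, we may assume that $\chi(y_0)=e$ for some $y_0\in\Sigma$. Stokes' theorem gives
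$$\int_\Sigma\chi^*u=\int_D s^*d\beta=\int_Dq^*\omega\ne0 .$$

For $k\ge1$, consider the map
$$m:\Sigma^k\to K,\qquad m(y_1,\dots,y_k)=\chi(y_1)\cdots\chi(y_k).$$
When all variables but one equal $y_0$, it restricts to $\chi$. By the Künneth formula,
$$m^*u=u_1+\dots+u_k,$$
where $u_i$ is the pullback of $\chi^*u$ from the $i$-th factor. The $u_i$ have square zero, and they commute because $n-1$ is even. Hence
$$m^*(u^k)=k!\,u_1\cdots u_k\ne0\qquad\text{for every }k.$$
But $u^k=0$ as soon as $k(n-1)>\dim K$. This contradiction shows that $\varphi^*\omega$ is not exact, and Theorem A is proved. ∎

## 3. The embedding and gauge theorems

In this section $\omega$ is a closed $(n+1)$-form on a manifold $M$, with $n\ge1$, as in [M, Ch. 4]. The Bernoulli numbers $B_j$ and a power series $c$ are defined by
$$b(t)=\frac{t}{e^t-1}=\sum_{j\ge0}B_j\frac{t^j}{j!}=1-\frac t2+t^2c(t).$$

### 3.1 Definitions and statement

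Let $V^0=\mathfrak X(M)\oplus\Omega^{n-1}(M)$, and let $V^{-j}=\Omega^{n-1-j}(M)$ for $j\ge1$. For vector fields $X_i$, abbreviate $\iota_i=\iota_{X_i}$ and $\mathcal L_i=\mathcal L_{X_i}$. For a homogeneous form $a\in V$, put $d^+a=da$ if $a\in\Omega^{n-1}(M)$, and $d^+a=0$ otherwise.

*The observables* [R1, CFRZ]. Let $A\subset V$ consist of all elements of negative degree, together with the Hamiltonian pairs $X+a\in V^0$, that is, those with $da=-\iota_X\omega$. The bracket $\pi_1$ is $d$ in negative degrees and zero in degree $0$. The other brackets vanish unless all arguments have degree $0$. On $e_i=X_i+a_i$ they are
$$\pi_2(e_1,e_2)=[X_1,X_2]+\iota_2\iota_1\omega,\qquad
\pi_k(e_1,\dots,e_k)=\varsigma(k)\,\iota_k\cdots\iota_1\omega\quad(k\ge3).$$
For non-degenerate $\omega$, this is Rogers' algebra $L_\infty(M,\omega)$.

*The twisted higher Courant algebra* [Z, §8]. This is an $L_\infty$-structure $\mu$ on $V$. The bracket $\mu_1$ is given by the same rule as $\pi_1$. A bracket $\mu_k$ vanishes if two of its arguments are forms, or if $k\ge4$ is even. The remaining values are determined by graded skew-symmetry and the formulas
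$$\mu_2(X_1,X_2)=[X_1,X_2]+\iota_1\iota_2\omega,\qquad \mu_2(a,X_1)=-\tfrac12(\mathcal L_1+\iota_1d^+)a,$$
$$\mu_3(a,X_1,X_2)=-\tfrac16\Big(\tfrac12(\iota_1\mathcal L_2-\iota_2\mathcal L_1)+\iota_{[X_1,X_2]}+\iota_1\iota_2d^+\Big)a,$$
together with, for odd $k\ge3$,
$$\mu_k(X_1,\dots,X_k)=-\varsigma(k)\,kB_{k-1}\,\iota_k\cdots\iota_1\omega,$$
$$\mu_k(a,X_1,\dots,X_{k-1})=-\varsigma(k)\frac{6B_{k-1}}{\binom{k-1}2}\sum_{i<j}(-1)^{i+j+1}\iota_{k-1}\cdots\widehat{\iota_j}\cdots\widehat{\iota_i}\cdots\iota_1\,\mu_3(a,X_i,X_j).$$

*The morphism.* Let $\Psi_1=\mathrm{id}_V$. For $k\ge2$, let $\Psi_k$ be the graded skew-symmetric map that vanishes unless exactly one argument is a form, with
$$\Psi_k(a,X_1,\dots,X_{k-1})=\varsigma(k+1)\,B_{k-1}\,\iota_{k-1}\cdots\iota_1a .$$
These are the maps written $\frac{2^{k-1}B_{k-1}}{(k-1)!}\langle\cdot,\cdot\rangle_-^{\triangleleft(k-1)}$ in [M].

*Gauge transformations.* Let $f:\mathfrak g\to(A,\pi)$ be a comoment, viewed as an $L_\infty$-morphism with linear part $\xi\mapsto v_\xi+f_1(\xi)$. Let $\eta$ be an invariant $n$-form. The gauge-transformed comoment for $\omega+d\eta$ is [FLZ, §7.2]
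$$\tilde f_k(p)=f_k(p)+\varsigma(k+1)\,\iota(v_p)\eta.$$
The gauge isomorphism from the Courant algebra of $\omega$ to that of $\omega+d\eta$ is $\tau(X+a)=X+a+\iota_X\eta$ [Z, Prop. 8.5].

**Theorem B.** *For every $n\ge1$ the following hold.*

1. *The maps $\Psi_k$ define an $L_\infty$-embedding $(A,\pi)\to(V,\mu)$. The subspace $A$ is closed under $\mu$, and $\Psi$ is an isomorphism $(A,\pi)\to(A,\mu)$.*
2. *$\tau\circ\Psi\circ f=\Psi\circ\tilde f$.*

**Previous proofs.** Rogers proved part 1 for $n=2$ [R2]. Ritter and Sämann outlined a recursive construction of an embedding for general $n$ [RS]. The thesis [M] proves both parts for $n\le4$.

Miti and Zambon proved both parts for all $n$ [MZ]. They use an ansatz for a coderivation, an appendix of Nijenhuis–Richardson computations, and three Bernoulli summation identities. Fiorenza and Miti [FM] derive a morphism between the two algebras from a homotopy-commutative square, after identifying both as homotopy fibres.

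The proof below checks all the morphism identities at once, by commuting $d$ past $b(\iota)$ for a single operator $\iota$. It uses the standard view of $L_\infty$-algebras as formal vector fields [K, §4]. The use of Bernoulli generating functions to verify $L_\infty$-identities appears in Getzler's work [G].

### 3.2 Generating functions

Pass to $W=V[1]$. As in [M, MZ], replace each skew map $\nu_k$ by the graded symmetric map
$$\bar\nu_k(v_1,\dots,v_k)=(-1)^{\sum_i(k-i)|v_i|}\,\nu_k(v_1,\dots,v_k),$$
where $|v|$ is the degree in $V$. Then $\bar\pi_k$ and $\bar\mu_k$ have degree $1$, and $\bar\Psi_k$ has degree $0$.

Let $R$ be any graded commutative algebra, and extend all maps to $R\otimes W$ by the Koszul sign rule. For $x\in R\otimes A[1]$ of total degree $0$, define the finite sums
$$Q_\pi(x)=\sum_k\frac{\bar\pi_k(x,\dots,x)}{k!},\qquad
Q_\mu(x)=\sum_k\frac{\bar\mu_k(x,\dots,x)}{k!},$$
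$$\Psi(x)=\sum_k\frac{\bar\Psi_k(x,\dots,x)}{k!},\qquad
D\Psi_x(y)=\sum_k\frac{\bar\Psi_k(y,x,\dots,x)}{(k-1)!}.$$
Then $\Psi$ is an $L_\infty$-morphism if and only if
$$D\Psi_x\big(Q_\pi(x)\big)=Q_\mu\big(\Psi(x)\big)\qquad\text{for all $R$ and $x$.}\tag{2}$$
Indeed, the part of (2) of order $k$ in $x$ is $1/k!$ times the $k$-th morphism identity evaluated on $(x,\dots,x)$. To recover that identity on homogeneous $w_1,\dots,w_k$, take $x=\sum r_iw_i$, with the $r_i$ free generators of the opposite degrees, and read off the coefficient of $r_1\cdots r_k$. In the same way, composition of morphisms corresponds to composition of generating functions.

We need two sign rules. Suppose that $rv$ has total degree $0$ in $R\otimes W$, so that $|r|+|v|=1$. Let $\theta_i\in R^1$ and $e_i\in V^0$. Then
$$\begin{aligned}
\bar\Psi_k(rv,\theta_2e_2,\dots,\theta_ke_k)&=\varsigma(k+1)\;r\theta_2\cdots\theta_k\,\Psi_k(v,e_2,\dots,e_k),\\
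\bar\mu_k(rv,\theta_2e_2,\dots,\theta_ke_k)&=(-1)^{|r|}\varsigma(k)\;r\theta_2\cdots\theta_k\,\mu_k(v,e_2,\dots,e_k).
\end{aligned}\tag{3}$$
The first sign has exponent $(k-1)(|r|+|v|)+\binom{k-1}2=\binom k2$. In the second line, the odd map $\bar\mu_k$ contributes a further $|r|+k-1$. The first rule also applies to $f_k$, and the second to $\pi_k$.

### 3.3 Proof of Theorem B

**Step 1: Cartan calculus.** Write $x=X+\alpha$, with $X=\sum\theta_iX_i$, $\theta_i\in R^1$ and $\alpha\in R\otimes\Omega(M)$. Put $Y=-\frac12\sum\theta_i\theta_j[X_i,X_j]$. On $R\otimes\Omega(M)$ define the operators
$$\iota=\sum\theta_i\iota_i,\qquad L=\sum\theta_i\mathcal L_i,\qquad C=\tfrac12\sum\theta_i\theta_j\,\iota_{[X_i,X_j]}.$$
Here $d$ and the contractions by vector fields anticommute with odd elements of $R$. The operator $\iota$ is even and nilpotent, and
$$\iota^m(ra)=\sum r\theta_{i_1}\cdots\theta_{i_m}\,\iota_{i_m}\cdots\iota_{i_1}a .$$

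Cartan's identities give
$$\iota d-d\iota=L,\qquad L\iota-\iota L=2C,\qquad C\iota=\iota C.$$
By induction on powers of $\iota$, every power series $h$ therefore satisfies
$$L\,h(\iota)=h(\iota)L+2h'(\iota)C,\qquad d\,h(\iota)=h(\iota)d-h'(\iota)L-h''(\iota)C.\tag{4}$$
The Hamiltonian condition on $x$ reads $d^+\alpha=\iota\omega$.

**Step 2: the three generating functions.** We have
$$\bar\pi_1(x)=\bar\mu_1(x)=d\alpha-d^+\alpha=d\alpha-\iota\omega.$$
By (3), $\bar\pi_2(x,x)=2Y-\iota^2\omega$, and $\bar\pi_k(x,\dots,x)=-\iota^k\omega$ for $k\ge3$. Also $\bar\Psi_k(\alpha,X,\dots,X)=B_{k-1}\iota^{k-1}\alpha$. Hence
$$Q_\pi(x)=Y+d\alpha-(e^\iota-1)\omega,\qquad \Psi(x)=X+b(\iota)\alpha.\tag{5}$$

For $\mu$, rule (3) gives
$$\bar\mu_2(X,X)=2Y+\iota^2\omega,\qquad \bar\mu_2(\alpha,X)=-\tfrac12(L+\iota d^+)\alpha .$$
For a summand $ra$ of $\alpha$, it gives
$$6\,\bar\mu_3(ra,X,X)=(-1)^{|r|}\sum r\theta_i\theta_j\big(\iota_i\mathcal L_j+\iota_{[X_i,X_j]}+\iota_i\iota_jd^+\big)a=(-\iota L+2C-\iota^2d^+)(ra).$$

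In the definition of $\mu_k$, the factor $(-1)^{i+j+1}$ is the sign of the permutation that moves $i,j$ to the front. So its $\binom{k-1}2$ terms become equal after multiplying by the $\theta$'s and summing. For odd $k\ge3$ we obtain
$$\bar\mu_k(X,\dots,X)=kB_{k-1}\iota^k\omega,\qquad
\bar\mu_k(\alpha,X,\dots,X)=B_{k-1}\iota^{k-3}(2C-\iota L-\iota^2d^+)\alpha .$$

Now $\bar\mu_k(x,\dots,x)=\bar\mu_k(X,\dots,X)+k\,\bar\mu_k(\alpha,X,\dots,X)$. For every $k\ge2$ the terms in $\omega$ and $d^+\alpha$ cancel, because $d^+\alpha=\iota\omega$. With $\lambda(t)=\frac12+tc(t)$, summation over $k$ gives
$$Q_\mu(x)=Y-\iota\omega+\big(d-\lambda(\iota)L+2c(\iota)C\big)\alpha.\tag{6}$$

**Step 3: the morphism identity.** From now on, a power series acting on a form is understood to be evaluated at $\iota$.

Adjoin a parameter $\varepsilon$ of degree $-1$, so that $\Psi(x+\varepsilon y)=\Psi(x)+\varepsilon D\Psi_x(y)$ for $y$ of degree $1$. Replacing $X$ by $X+\varepsilon Y$ replaces $\iota$ by $\iota-\varepsilon C$. Since $b(t)(e^t-1)=t$, formula (5) gives
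$$D\Psi_x(Q_\pi(x))=Y-\iota\omega+b\,d\alpha-b'C\alpha .$$

The elements $x$ and $\Psi(x)$ have the same $V^0$-component, so (6) applies to $\Psi(x)$. Using (4), we get
$$Q_\mu(\Psi(x))=Y-\iota\omega+b\,d\alpha-(b'+\lambda b)L\alpha-(b''+2\lambda b'-2cb)\,C\alpha .$$
Thus (2) follows from the two scalar identities
$$b'=-\lambda b,\qquad b''+2\lambda b'-2cb=b'.$$

To check them, put $E=e^t/(e^t-1)$. Then
$$\lambda=\frac{b-1+t}{t}=E-\frac1t=-\frac{b'}b,$$
which is the first identity. Given the first, the second is equivalent to $\lambda-\lambda^2-\lambda'=2c$. Since $E'=E-E^2$, we have
$$\lambda-\lambda^2-\lambda'=\frac{2E}t-\frac2{t^2}-\frac1t=\frac{2\lambda-1}t=2c.$$
So $\Psi$ is an $L_\infty$-morphism.

The operator $b(\iota)$ is invertible, so $x\mapsto\Psi(x)$ is a bijection of the degree $0$ part of $R\otimes A[1]$. The left side of (2) lies in $R\otimes A[1]$, because the $\Psi_k$ with $k\ge2$ take values in negative degrees. Hence $A$ is closed under $\mu$. As $\Psi_1=\mathrm{id}$, part 1 follows.

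**Step 4: gauge transformations.** Let $\xi\in R^1\otimes\mathfrak g$, and write the generating function of $f$ as $f(\xi)=X+\alpha$. By (3),
$$\tilde f(\xi)=X+\alpha+(e^\iota-1)\eta.$$
Therefore
$$\Psi(\tilde f(\xi))=X+b(\iota)\alpha+\iota\eta=\tau\big(\Psi(f(\xi))\big).$$
This proves part 2. ∎
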